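\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\Th}{\Theta_2^p}
\newcommand{\Sig}{\Sigma_2^p}
\newcommand{\PR}{\textsc{Popular Ranking}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\score}{score}

\begin{document}

\begin{frontmatter}
\title{The complexity of popular rankings for every number of voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \PR\ problem, each of $n$ voters submits a ranking of a set of candidates. Of two rankings, a voter prefers the one that is closer to her own in Kendall distance. A ranking is \emph{popular} if no other ranking is preferred by a majority, and the question is whether such a ranking exists. The problem is easy for at most three voters and was known to be intractable beyond that, but its exact complexity was open.

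We determine it for every number of voters. Our main result is that \PR\ is $\Th$-complete for every fixed even $n\ge4$. It is $\coNP$-complete for every odd $n\ge5$, and $\Sig$-complete if $n$ is unrestricted. In particular, four voters are harder than five unless $\NP=\coNP$. All results hold for both absolute and simple majorities.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A decision is hard to defend if most voters would like to replace it by one specific alternative. This is the idea behind Condorcet's criterion~\cite{Con85}, and it applies equally when the decision is a whole ranking of the candidates. The usual way to aggregate rankings is Kemeny's rule~\cite{Kem59}, which minimizes the total number of pairwise disagreements with the voters. A Kemeny consensus can nevertheless lose a vote against another ranking.

Van Zuylen, Schalekamp, and Williamson~\cite{VSW14} proposed to ask for a ranking that cannot be voted down. Each voter supports the ranking that disagrees with her on fewer pairs of candidates. Two notions of popularity result, depending on how indifferent voters are treated~\cite{KCM23}.
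\begin{itemize}
\item \emph{Weak popularity.} No ranking is preferred by more than half of all voters.
\item \emph{Strong popularity.} No ranking is preferred by more than half of the voters who are not indifferent.
\end{itemize}

A popular ranking must follow every strict majority between two candidates. We call rankings with this property \emph{sorted}. With an odd number of voters there is at most one sorted ranking, and it only remains to test it. With an even number of voters there can be exponentially many. They all have the same total distance to the voters, yet some may be popular while others are not, as Figure~\ref{fig:example} shows. We prove that choosing among them is a source of hardness in its own right, already for four voters.

\begin{figure}[htb]
\[
\begin{array}{c|c|ccc}
\text{voter}&\text{ranking}&\pi=123654&\sigma=231456&\pi'=123546\\ \hline
v_1&123\;456&3&2&1\\
v_2&312\;546&4&3&2\\
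v_3&231\;645&3&2&5\\
v_4&123\;654&0&5&2
\end{array}
\]
\caption{Four voters and their distances to three rankings. The sorted rankings consist of $123$ followed by $4,5,6$ in any order. The sorted ranking $\pi$ is not popular, because three voters prefer $\sigma$. The sorted ranking $\pi'$ is strongly popular, see Section~\ref{sec:witness}.}
\label{fig:example}
\end{figure}

\subsection{Related work}

Van Zuylen et al.~\cite{VSW14} showed that being sorted is necessary but not sufficient for weak popularity, and that it is $\NP$-hard to find a ranking that defeats a sorted one. Kraiczy, Cseh, and Manlove~\cite{KCM23} introduced strong popularity and proved that the two notions coincide for at most five voters but not for six. They solved the case of at most three voters. They also showed that an efficient way to find a more popular ranking for four or five voters would yield an efficient algorithm for Kemeny's rule with three voters. Neither paper determined the complexity of the existence question.

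Computing a Kemeny consensus is $\NP$-hard~\cite{BTT89}, even for four voters~\cite{DKNS01}. The three-voter case was recently shown to be hard by Peters~\cite{Pet26} and by Madarasi~\cite{Mad26}. Peters observed that, by~\cite{KCM23}, the existence of a popular ranking therefore cannot be decided in polynomial time for four or five voters unless $\mathsf P=\NP$. To our knowledge, this is the strongest previous lower bound. It does not tell even and odd electorates apart, and it leaves open whether the problem lies in $\coNP$.

Popularity has been studied most extensively for matchings~\cite{Gar75,AIKM07}, where it can be certified by linear programming duality~\cite{KMN11}. The witnesses used below are a very simple form of such dual certificates. For some classes of hedonic games, the existence of a popular outcome is $\Sig$-complete~\cite{BG25}. Finally, one step of our proof concerns the linear extension of a partial order that is nearest to a given ranking. Finding it is $\NP$-hard in general~\cite{BGH13}. We need a more precise statement for disjoint unions of chains, and we prove it directly.

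\subsection{Structure of the paper and our contribution}

We prove the following classification. Its first item is due to~\cite{KCM23}.

\begin{theorem}\label{thm:main}
For both weak and strong popularity, \PR\ is
\begin{enumerate}
\item solvable in polynomial time for $n\le3$ voters,
\item $\Th$-complete for every fixed even $n\ge4$,
\item $\coNP$-complete for every fixed odd $n\ge5$, and also if $n$ is odd and part of the input, and
\item $\Sig$-complete in general.
\end{enumerate}
\end{theorem}

Items~2 and~4 are the substantial new results, while item~3 sharpens the known intractability to a completeness result. We also show that for every even $n\ge4$, finding a popular ranking is $\NP$-hard even when one is guaranteed to exist.

Section~\ref{sec:prel} contains definitions and the known results that we use. In Section~\ref{sec:witness} we certify popularity by splitting the voters into pairs. Section~\ref{sec:hard} derives all lower bounds from a single gadget, which breaks such a certificate in exactly one place. The matching upper bounds are given in Section~\ref{sec:upper}, and Section~\ref{sec:open} lists open questions.

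\section{Preliminaries}\label{sec:prel}

We first fix notation and then collect some known facts.

\subsection{Notation and the two notions of popularity}

A \emph{ranking} is a linear order on a finite set $C$ of candidates. We write rankings from top to bottom, and juxtaposition denotes concatenation. A \emph{profile} assigns a ranking $\pi_v$ to each of $n$ voters $v$. The \emph{Kendall distance} $K(\pi,\sigma)$ is the number of unordered pairs of candidates on which $\pi$ and $\sigma$ disagree. It is a metric. When $\pi$ is replaced by $\sigma$, the \emph{gain} of voter $v$ is
\[
g_v:=K(\pi,\pi_v)-K(\sigma,\pi_v),
\]
and $v$ \emph{prefers} $\sigma$ if $g_v>0$. We set $\Delta(\sigma,\pi):=\sum_v\sgn g_v$.

Ranking $\pi$ is \emph{weakly popular} if no $\sigma$ is preferred to it by more than $n/2$ voters. It is \emph{strongly popular} if $\Delta(\sigma,\pi)\le0$ for all $\sigma$. Every strongly popular ranking is weakly popular. The following problem has one version for each notion.

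\begin{center}
\fbox{\parbox{0.9\textwidth}{\PR\\
\emph{Input:} A set of candidates and a profile of $n$ voters.\\
\emph{Question:} Is there a popular ranking?}}
\end{center}

Each pair on which $\pi$ and $\sigma$ disagree contributes $+1$ or $-1$ to $g_v$, and all other pairs contribute $0$. This has two consequences.

\begin{observation}\label{obs:parity}
The gains of all voters have the same parity. If the rankings of two voters are reverses of each other, then their gains sum to zero.
\end{observation}

The class $\Th$ consists of the problems solvable in polynomial time with nonadaptive queries to an $\NP$ oracle, and $\Sig=\NP^{\NP}$. Completeness refers to polynomial-time many-one reductions.

\subsection{Sorted rankings and blocks}

Ranking $\pi$ is \emph{sorted} if it places $x$ above $y$ whenever more than $n/2$ voters do.

\begin{lemma}[van Zuylen et al.~\cite{VSW14}]\label{lem:sorted}
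Every weakly popular ranking is sorted.
\end{lemma}

\begin{proof}
Suppose that $\pi$ places $y$ above $x$, and exchange these two candidates. A voter who ranks $x$ above $y$ gains $1$ on this pair. For any $z$ between $y$ and $x$ in $\pi$, she cannot rank both $y$ above $z$ and $z$ above $x$. Hence the pairs $\{y,z\}$ and $\{z,x\}$ together contribute at least $0$ to her gain, and she prefers the new ranking.
\end{proof}

A profile has \emph{blocks} $C_1,\dots,C_k$ if these sets partition $C$ and every voter ranks all of $C_i$ above all of $C_j$ for $i<j$. A ranking with the same property \emph{respects the blocks}. For two such rankings, each gain is the sum of the gains within the blocks.

\begin{lemma}[Kraiczy et al.~\cite{KCM23}]\label{lem:blocks}
For every ranking $\sigma$, there is a ranking that respects the blocks and is at least as close as $\sigma$ to every voter.
\end{lemma}

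Indeed, it suffices to concatenate the restrictions of $\sigma$ to the blocks.

\subsection{Hard problems}

For a profile $Q=(\tau_1,\dots,\tau_r)$, the \emph{score} of a ranking $\rho$ is $\score(\rho):=\sum_tK(\rho,\tau_t)$. A ranking of minimum score is a \emph{Kemeny consensus}, and its top candidate is a \emph{Kemeny winner}. Adding a ranking together with its reverse to $Q$ does not change the set of Kemeny consensuses.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] Finding a Kemeny consensus is $\NP$-hard~\cite{BTT89}.
\item[(b)] Deciding whether a given ranking is a Kemeny consensus is $\coNP$-complete~\cite{FH21}.
\item[(c)] Deciding whether a given candidate is a Kemeny winner is $\Th$-complete~\cite{HSV05}; see also~\cite{Mad26}.
\item[(d)] Given a 3-CNF formula $\Phi(X,Y)$, it is $\Sig$-complete to decide whether some assignment to $X$ has no extension to $Y$ that satisfies $\Phi$~\cite{Sto76,Wra76}.
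\end{enumerate}
\end{theorem}

We use (a)--(c) only for an unrestricted number of voters.

\section{Pairs of voters as witnesses}\label{sec:witness}

For two voters $u,v$ and a ranking $\sigma$, let $\err_{uv}(\sigma)$ be the number of candidate pairs on which $u$ and $v$ agree with each other but disagree with $\sigma$. We say that $\sigma$ lies \emph{between} $u$ and $v$ if $\err_{uv}(\sigma)=0$.

\begin{lemma}\label{lem:pair}
When $\pi$ is replaced by $\sigma$, we have
\[
g_u+g_v=2\bigl(\err_{uv}(\pi)-\err_{uv}(\sigma)\bigr).
\]
In particular, if $\err_{uv}(\pi)\le\err_{uv}(\sigma)$, then $\sgn g_u+\sgn g_v\le0$.
\end{lemma}

\begin{proof}
If $u$ and $v$ disagree on a pair, then $\sigma$ disagrees with exactly one of them on it. Otherwise it disagrees with both or with neither. Thus $K(\sigma,\pi_u)+K(\sigma,\pi_v)=K(\pi_u,\pi_v)+2\err_{uv}(\sigma)$, and likewise for $\pi$. For the last statement, note that if $g_u+g_v\le0$ and one of the two gains is positive, then the other is negative.
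\end{proof}

\begin{definition}[Witness]
A \emph{witness} of $\pi$ is a partition of the voters into pairs such that $\pi$ lies between the two voters of each pair.
\end{definition}

By Lemma~\ref{lem:pair}, a ranking with a witness is strongly popular.

The converse fails, and the way in which it fails drives our reductions. Consider $\pi'$ in Figure~\ref{fig:example}. It lies between $v_1$ and $v_4$. It makes one error with respect to $v_2$ and $v_3$, who both rank $3$ above $1$. So a ranking with $\Delta>0$ against $\pi'$ must place $3$ above $1$, and by Lemma~\ref{lem:blocks} we may assume that it respects the blocks $\{1,2,3\}$ and $\{4,5,6\}$. Then $v_1$ and $v_4$ each lose at least $2$ in the first block, so $g_{v_1}<0$ and $g_{v_4}\le0$. Now $\Delta>0$ requires $g_{v_4}=0$ and $g_{v_2},g_{v_3}>0$. This is impossible, since all gains would be even and $g_{v_2}+g_{v_3}\le2$. Hence $\pi'$ is strongly popular.

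\section{Hardness}\label{sec:hard}

We start with the gadget shared by all reductions (Section~\ref{sec:frame}). We then express Kemeny's rule with any number of voters by means of three rankings (Section~\ref{sec:chains}). Together, these tools settle fixed even and odd numbers of voters (Sections~\ref{sec:even} and~\ref{sec:odd}). Section~\ref{sec:unbounded} treats the general case.

\subsection{The frame}\label{sec:frame}

The gadget is attached to a profile in which every sorted ranking has the same witness.

\begin{definition}[Core]\label{def:core}
A \emph{core} is a profile with $4q$ voters, namely a \emph{leader} $\ell$, \emph{anchors} $h_1,\dots,h_{2q-1}$, and \emph{couples} $(a_1,b_1),\dots,(a_q,b_q)$, such that
\[
\{a_1,b_1\},\dots,\{a_q,b_q\},\quad\{\ell,h_1\},\{h_2,h_3\},\dots,\{h_{2q-2},h_{2q-1}\}
\]
is a witness of every sorted ranking. A sorted ranking $\pi$ is \emph{improvable} if it can be replaced by a ranking $\sigma$ such that
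\begin{enumerate}
\item[(I1)] $\sigma$ lies between $a_i$ and $b_i$ for every $i$,
\item[(I2)] $g_{a_1}=\dots=g_{a_q}$, and
\item[(I3)] $g_\ell>0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frame}
Let $P$ be a core with $4q$ voters on a candidate set $C$, and let $n\ge4q$ be even. In time polynomial in $n$ and the size of $P$, we can compute a set $F$ of new candidates, a ranking $\varphi$ of $F$, and a profile $\hat P$ with $n$ voters on $C\cup F$ with the following properties.
\begin{enumerate}
\item[(a)] The sorted rankings of $\hat P$ are exactly the rankings $\pi\varphi$ where $\pi$ is sorted in $P$.
\item[(b)] If $\pi$ is sorted and not improvable, then $\pi\varphi$ is strongly popular in $\hat P$.
\item[(c)] If $\pi$ is sorted and improvable, then $\pi\varphi$ is not weakly popular in $\hat P$.
\end{enumerate}
\end{lemma}

We outline the idea before giving the proof. The frame contains two candidates $x$ and $y$ such that all couples rank $y$ above $x$, whereas every sorted ranking places $x$ above $y$. This is the only defect of the witness, so a challenger has to reverse this pair. Doing so gives each couple a joint gain of $2$, but it drives away all anchors. The challenger then needs every other voter. In particular, each couple has to split its gain evenly, which leads to (I1) and (I2). Two further blocks refund to the leader exactly what she loses by the reversal, so her vote is decided by (I3).

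\begin{proof}[Proof of Lemma~\ref{lem:frame}]
\textbf{Construction.} Let $N:=\binom{|C|}{2}$ and $L:=2N+1$. No voter can gain or lose more than $N$ within $C$. We add three blocks
\[
F_0=\{x,y\}\cup W,\qquad F_1=\{c_1,d_1\}\cup Z_1,\qquad F_2=\{c_2,d_2\}\cup Z_2,
\]
where $|W|=L$ and $|Z_1|=|Z_2|=N+2$. Each of $W,Z_1,Z_2$ has a fixed internal order, which all voters of $P$ use. These voters extend their rankings as follows.
\[
\begin{array}{c|c|c|c|c}
\text{voter}&C&F_0&F_1&F_2\\ \hline
\ell&\pi_\ell&x\,W\,y&Z_1\,c_1\,d_1&Z_2\,c_2\,d_2\\
a_i&\pi_{a_i}&y\,x\,W&c_1\,d_1\,Z_1&d_2\,Z_2\,c_2\\
b_i&\pi_{b_i}&W\,y\,x&d_1\,Z_1\,c_1&c_2\,d_2\,Z_2\\
h_j&\pi_{h_j}&x\,W\,y&c_1\,d_1\,Z_1&c_2\,d_2\,Z_2
\end{array}
\]
Let $\varphi$ be the anchors' ranking of $F:=F_0\cup F_1\cup F_2$. Finally, we add $(n-4q)/2$ pairs of \emph{padding voters}. Each pair submits an arbitrary ranking and its reverse.

\textbf{Correctness.} The padding voters do not change which pairs of candidates have a strict majority. By Observation~\ref{obs:parity}, they do not change $\Delta$ either. We therefore ignore them in the first two claims.

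\begin{claim}
Property (a) holds.
\end{claim}

\begin{proof}
The order of the blocks and the internal orders of $W,Z_1,Z_2$ are unanimous. For $w\in W$, exactly $3q$ voters rank $x$ above $w$, and exactly $3q$ rank $w$ above $y$. For $k\in\{1,2\}$ and $z\in Z_k$, exactly $3q$ voters rank $c_k$ above $d_k$, and $4q-1$ rank $d_k$ above $z$. All these numbers exceed $2q$, so every sorted ranking ends with $\varphi$. Conversely, in each of $F_0,F_1,F_2$, at least $2q$ voters agree with $\varphi$ completely. Hence $\varphi$ contradicts no strict majority.
\end{proof}

\begin{claim}
Property (b) holds.
\end{claim}

\begin{proof}
Let $\pi$ be sorted in $P$, and suppose that $\Delta(\hat\sigma,\pi\varphi)\ge1$. By Lemma~\ref{lem:blocks}, we may assume that $\hat\sigma$ respects the blocks. We show that its restriction $\sigma$ to $C$ satisfies (I1)--(I3). Unless a block is specified, gains refer to all of $C\cup F$.

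Since $\varphi$ is the anchors' ranking, $\pi\varphi$ lies between the voters of each of the pairs $\{\ell,h_1\},\{h_2,h_3\},\dots$. Now consider a couple. In $F_1$ and in $F_2$, ranking $\varphi$ coincides with one of its members. In $F_0$, the two members agree only on the order of $W$ and on placing $y$ above $x$. Hence $\err_{a_ib_i}(\pi\varphi)=1$, and Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:couple}
g_{a_i}+g_{b_i}=2-2\err_{a_ib_i}(\hat\sigma)\le2 .
\end{equation}
If $\hat\sigma$ placed $x$ above $y$, then all $2q$ pairs of voters would have a nonpositive joint gain, and $\Delta$ would be at most $0$. So $\hat\sigma$ places $y$ above $x$. For each $w\in W$, it then also disagrees with $xWy$ on $\{x,w\}$ or on $\{w,y\}$. Thus the leader and all anchors lose at least $L+1$ in $F_0$. An anchor gains nothing in $F_1$ or $F_2$ and at most $N$ in $C$, so all anchors have negative gain. Writing $s_i:=\sgn g_{a_i}+\sgn g_{b_i}$, we obtain
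\begin{equation}\label{eq:count}
\sgn g_\ell+\sum_{i=1}^qs_i\ge2q .
\end{equation}
By Observation~\ref{obs:parity}, there are two cases.

\emph{Case 1: All gains are odd.} Then $s_i\in\{-2,0,2\}$ and $\sgn g_\ell=\pm1$. So \eqref{eq:count} forces $g_\ell>0$ and $s_i=2$ for all $i$. By~\eqref{eq:couple}, we get $g_{a_i}=g_{b_i}=1$ for all $i$.

\emph{Case 2: All gains are even.} By~\eqref{eq:couple}, the members of a couple cannot both have positive gain, so $s_i\le1$. Now \eqref{eq:count} forces $q=1$, $g_\ell>0$, and $s_1=1$. The last equality implies $g_{a_1}+g_{b_1}>0$.

In both cases, $g_\ell>0$, the gains $g_{a_i}$ are all equal, and every couple has a positive joint gain. By~\eqref{eq:couple}, $\hat\sigma$ lies between the members of each couple, which gives (I1). All voters $a_i$ rank $F$ identically, so their gains in $C$ are equal, which gives (I2).

For (I3), fix $k\in\{1,2\}$. The couples agree on placing $d_k$ above $Z_k$, so $\hat\sigma$ does the same. This causes $|Z_k|$ disagreements with the leader. There is at least one more, because $\hat\sigma$ places $c_k$ either above all of $Z_k$ or below $d_k$. Ranking $\varphi$ has $2|Z_k|$ disagreements with the leader in $F_k$. So she gains at most $|Z_k|-1=N+1$ there. Her gain in $F$ is therefore at most $2(N+1)-(L+1)=0$, and her gain in $C$ must be positive.
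\end{proof}

\begin{claim}
Property (c) holds.
\end{claim}

\begin{proof}
Let $\sigma$ satisfy (I1)--(I3), and let $\gamma$ be the common gain of the voters $a_i$ in $C$. Both $\pi$ and $\sigma$ lie between $a_i$ and $b_i$, so each $b_i$ gains $-\gamma$ in $C$. We extend $\sigma$ block by block to a ranking $\hat\sigma$.

In $F_1$ and $F_2$, we use $d_1Z_1c_1$ and $d_2Z_2c_2$. Each $a_i$ loses $N+3$ in $F_1$ and gains $N+3$ in $F_2$, and the opposite holds for each $b_i$. The leader gains $N+1$ in each of the two blocks, hence $L+1$ in total.

In $F_0$, let $t:=L+\gamma$, and note that $0\le t\le2L$. Starting from $yxW$, we move $x$ down past $\lceil t/2\rceil$ elements of $W$, and then $y$ down past $\lfloor t/2\rfloor$ elements of $W$, keeping $y$ above $x$. The result has distance $t$ to $yxW$ and distance $2L-t$ to $Wyx$. Its distance to $xWy$ is $1+\lceil t/2\rceil+L-\lfloor t/2\rfloor\le L+2$. Since $xWy$ has distance $L+1$ to both $yxW$ and $Wyx$, the gains in $F_0$ are $1-\gamma$ for $a_i$, $1+\gamma$ for $b_i$, and at least $-(L+2)$ for $\ell$.

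Altogether, $g_{a_i}=g_{b_i}=1$ and $g_\ell\ge1+(L+1)-(L+2)=0$. By Observation~\ref{obs:parity}, all gains are odd. Hence $g_\ell\ge1$, and exactly one voter of each padding pair prefers $\hat\sigma$. So at least $2q+1+(n-4q)/2=n/2+1$ voters prefer $\hat\sigma$ to $\pi\varphi$.
\end{proof}

The three claims prove the lemma.
\end{proof}

By Lemmas~\ref{lem:sorted} and~\ref{lem:frame}, weak and strong popularity coincide in $\hat P$. Its popular rankings are exactly the rankings $\pi\varphi$ where $\pi$ is sorted and not improvable. Each of the following reductions therefore covers both notions.

\subsection{Interleaving chains}\label{sec:chains}

Let $Q=(\tau_1,\dots,\tau_r)$ be a profile on $X=\{x_1,\dots,x_m\}$ with $r\ge3$. We define three voters $\ell,a,b$ on the candidates $x^t$, where $x\in X$ and $1\le t\le r$. The candidates with superscript $t$ form \emph{layer} $t$. The \emph{chain} of $x$ is the sequence $x^r\,x^{r-1}\cdots x^1$. For a ranking $\rho$ of $X$, let $\rho^*$ be the concatenation of all chains in the order $\rho$.
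\begin{itemize}
\item Voter $\ell$ ranks layer $1$ according to $\tau_1$, then layer $2$ according to $\tau_2$, and so on.
\item Voter $a$ submits $(x_1\cdots x_m)^*$, and voter $b$ submits $(x_m\cdots x_1)^*$.
\end{itemize}
Voters $a$ and $b$ agree exactly on the pairs within a chain. So a ranking lies between them if and only if it keeps every chain in its order. We call such a ranking a \emph{shuffle}. A shuffle is \emph{optimal} if no shuffle is closer to $\pi_\ell$. For a shuffle $\sigma$, let $\sigma_t$ be the ranking of $X$ that $\sigma$ induces on layer $t$.

The chains run against the order in which $\ell$ ranks the layers. This makes any disagreement between two layers more expensive than it is useful.

\begin{lemma}\label{lem:chains}
The shuffle $\rho^*$ is optimal if and only if $\rho$ is a Kemeny consensus of $Q$. For every optimal shuffle $\sigma$, the ranking $\sigma_1$ is a Kemeny consensus of $Q$.
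\end{lemma}

\begin{proof}
Let $\sigma$ be a shuffle, and set
\[
\kappa:=\binom r2\left(m+\binom m2\right),\qquad\Gamma:=\sum_{s<t}K(\sigma_s,\sigma_t).
\]
We count the disagreements between $\sigma$ and $\pi_\ell$. All $m\binom r2$ pairs within chains are disagreements. The pairs within layers contribute $\sum_tK(\sigma_t,\tau_t)$.

The remaining pairs come in groups of two, namely $\{x^t,y^s\}$ and $\{y^t,x^s\}$ for $x\ne y$ and $s<t$. Such a pair is a disagreement if and only if $\sigma$ places its member from layer $t$ first. Name $x$ and $y$ so that $x^t$ is above $y^t$ in $\sigma$. As $y^t$ is above $y^s$, the pair $\{x^t,y^s\}$ is a disagreement. If $\sigma_s$ and $\sigma_t$ disagree on $\{x,y\}$, then $y^s$ is above $x^s$, and $\{y^t,x^s\}$ is a disagreement as well. Therefore
\begin{equation}\label{eq:shuffle}
K(\sigma,\pi_\ell)\ge\kappa+\Gamma+\sum_tK(\sigma_t,\tau_t).
\end{equation}
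For $\sigma=\rho^*$, each group contains exactly one disagreement, so
\begin{equation}\label{eq:star}
K(\rho^*,\pi_\ell)=\kappa+\score(\rho).
\end{equation}

For every $s$, the triangle inequality gives $\score(\sigma_s)\le\sum_tK(\sigma_s,\sigma_t)+\sum_tK(\sigma_t,\tau_t)$. Averaging over $s$ and substituting into~\eqref{eq:shuffle} yields
\[
K(\sigma,\pi_\ell)\ge\kappa+\frac1r\sum_s\score(\sigma_s)+\Bigl(1-\frac2r\Bigr)\Gamma .
\]
So every shuffle has distance at least $\kappa+\min_\rho\score(\rho)$ to $\pi_\ell$, and by~\eqref{eq:star} this value is attained. A shuffle can attain it only if every $\sigma_s$ is a Kemeny consensus. Both statements follow.
\end{proof}

We obtain a core with $q=1$ by adding a suitable anchor $h$.

\begin{observation}\label{obs:four}
Suppose that there is no pair of candidates that both $\ell$ and $h$ order one way while both $a$ and $b$ order it the other way. Then $\ell,h,a,b$ form a core. Its sorted rankings are the shuffles that lie between $\ell$ and $h$, and such a shuffle is improvable if and only if it is not optimal.
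\end{observation}

\begin{proof}
Any three of the four voters include $\{\ell,h\}$ or $\{a,b\}$. Conversely, by assumption, whenever one of these two pairs of voters agrees on a pair of candidates, a third voter joins it. Hence a ranking is sorted if and only if it lies between $\ell$ and $h$ and between $a$ and $b$. The last statement holds because (I2) is void for $q=1$.
\end{proof}

\subsection{Even number of voters}\label{sec:even}

The choice of the anchor determines which shuffles are sorted. We use it to require that a given candidate comes first.

\begin{theorem}\label{thm:even}
For every fixed even $n\ge4$, \PR\ is $\Th$-hard.
\end{theorem}

\begin{proof}
We reduce from the problem of deciding whether a candidate $p$ is a Kemeny winner of a profile $Q$ (Theorem~\ref{thm:known}(c)).

\textbf{Construction.} We add to $Q$ a ranking with $p$ on top, together with its reverse. We may thus assume that $r\ge3$ and that $\tau_1$ starts with $p$. Let $\ell,a,b$ be as in Section~\ref{sec:chains}, so that $\pi_\ell$ starts with $p^1$. The ranking of the anchor $h$ arises from the reverse of $\pi_\ell$ by moving $p^1$ from the last position to the position directly above the rest of layer $1$.

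Voters $\ell$ and $h$ agree exactly on placing $p^1$ above $x^1$ for all $x\ne p$. Voters $a$ and $b$ disagree on these pairs, so Observation~\ref{obs:four} applies. We output the $n$-voter profile $\hat P$ that Lemma~\ref{lem:frame} provides for this core.

\textbf{Correctness.} The sorted rankings of the core are the shuffles $\sigma$ for which $\sigma_1$ starts with $p$. Hence $\hat P$ has a popular ranking if and only if one of these shuffles is optimal. If $\rho$ is a Kemeny consensus that starts with $p$, then $\rho^*$ is such a shuffle by Lemma~\ref{lem:chains}. Conversely, if $\sigma$ is such a shuffle, then by the same lemma $\sigma_1$ is a Kemeny consensus, and it starts with $p$.
\end{proof}

Dropping the requirement on the first candidate shows that the search problem is hard as well.

\begin{corollary}\label{cor:search}
For every fixed even $n\ge4$, finding a popular ranking is $\NP$-hard, even for profiles that are guaranteed to have one.
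\end{corollary}

\begin{proof}
Given $Q$, which we may assume to have at least three voters, let $h$ submit the reverse of $\pi_\ell$. Observation~\ref{obs:four} applies, and all shuffles are sorted. So the popular rankings of $\hat P$ are the rankings $\sigma\varphi$ where $\sigma$ is an optimal shuffle. Such a ranking exists, and by Lemma~\ref{lem:chains} it reveals a Kemeny consensus of $Q$. The statement follows from Theorem~\ref{thm:known}(a).
\end{proof}

\subsection{Odd number of voters}\label{sec:odd}

Here the anchor submits the ranking whose popularity is in question.

\begin{theorem}\label{thm:odd}
For every fixed $n\ge4$, it is $\coNP$-hard to decide whether a given ranking is popular. For every fixed odd $n\ge5$, \PR\ is $\coNP$-hard.
\end{theorem}

\begin{proof}
We reduce from the problem of deciding whether $\rho$ is a Kemeny consensus of $Q$ (Theorem~\ref{thm:known}(b)), again with $r\ge3$. Let $h$ submit $\rho^*$. Whenever $a$ and $b$ agree, $h$ agrees with them, so Observation~\ref{obs:four} applies and $\rho^*$ is sorted.

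For even $n$, let $\hat P$ be the $n$-voter profile from Lemma~\ref{lem:frame}. By Lemma~\ref{lem:chains}, the ranking $\rho^*\varphi$ is strongly popular if $\rho$ is a Kemeny consensus, and it is not weakly popular otherwise.

For odd $n$, take this profile with $n-1$ voters and add one voter who submits $\rho^*\varphi$. If $\rho^*\varphi$ was strongly popular, then it remains so. Otherwise some ranking is preferred to it by at least $(n-1)/2+1>n/2$ voters, so it is still not weakly popular. Moreover, $\rho^*\varphi$ was sorted before the last voter was added, so it now has a strict majority on every pair of candidates. It is thus the only sorted ranking. By Lemma~\ref{lem:sorted}, a popular ranking exists if and only if $\rho$ is a Kemeny consensus.
\end{proof}

\subsection{Unrestricted number of voters}\label{sec:unbounded}

So far we have used a single couple. With many couples, condition (I2) becomes a system of linear equations. The sorted ranking will choose an assignment to the existential variables, and a challenger will have to solve a system that expresses the satisfiability of the remaining formula.

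\begin{theorem}\label{thm:sigma}
\PR\ is $\Sig$-hard.
\end{theorem}

\begin{proof}
Let $\Phi(X,Y)$ be a 3-CNF formula as in Theorem~\ref{thm:known}(d), with at least one clause.

\textbf{Construction.} An \emph{issue} $j$ is a block of two candidates. We label its two orders $0$ and $1$. All voters rank the issues in the same order. There are two kinds of issues.
\begin{itemize}
\item The \emph{fixed} issues are a start issue $s$, issues $t_v$ and $f_v$ for each $v\in X\cup Y$, an issue $t'_x$ for each $x\in X$, and four auxiliary issues for each clause.
\item The \emph{free} issues are $z_x$ for $x\in X$.
\end{itemize}
For a literal $\lambda$, let $j(\lambda):=t_v$ if $\lambda=v$, and $j(\lambda):=f_v$ if $\lambda=\neg v$. Let $\mathcal E$ be the family of the following sets of issues:
\begin{enumerate}
\item[(E1)] $\{t_v,f_v\}$ for each $v\in X\cup Y$;
\item[(E2)] $\{t'_x,f_x\}$ and $\{z_x,t_x,t'_x\}$ for each $x\in X$;
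\item[(E3)] $\{j(\neg\lambda_1),e_1,e_2\}$, $\{j(\lambda_2),e_2,e_3\}$, and $\{j(\neg\lambda_3),e_3,e_4\}$ for each clause $\lambda_1\vee\lambda_2\vee\lambda_3$ with auxiliary issues $e_1,\dots,e_4$.
\end{enumerate}
The sets in (E3) are the standard encoding of a clause by exactly-one constraints.

Let $q:=|\mathcal E|+1\ge2$. There is one couple $(a_0,b_0)$, and one couple $(a_E,b_E)$ for each $E\in\mathcal E$. The $4q$ voters set the issues as follows.
\begin{itemize}
\item Voter $a_0$ sets $s$ to $0$ and all other issues to $1$. Voter $a_E$ differs from $a_0$ exactly on $E\cup\{s\}$.
\item The second member of each couple differs from the first on every issue.
\item The leader sets every issue to $1$.
\item Each anchor $h_i$ sets all fixed issues to $0$. She sets all free issues to $0$ if $i$ is odd, and to $1$ if $i$ is even.
\end{itemize}

Each fixed issue is set to $0$ by $3q-1>2q$ voters, and each free issue by exactly $2q$ voters. So the sorted rankings are those that respect the blocks and set all fixed issues to $0$. The two voters of each pair in Definition~\ref{def:core} disagree on all free issues, and whenever they agree on a fixed issue, they set it to $0$. Hence this profile is a core. We output the $4q$-voter profile $\hat P$ from Lemma~\ref{lem:frame}.

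\textbf{Correctness.} We write $\pi(j)$ for the value that $\pi$ gives to issue $j$. The sorted rankings $\pi$ of the core correspond bijectively to the assignments $x\mapsto\pi(z_x)$. So the theorem follows from the next claim.

\begin{claim}
A sorted ranking $\pi$ is improvable if and only if the assignment $x\mapsto\pi(z_x)$ extends to a satisfying assignment of $\Phi$.
\end{claim}

\begin{proof}
A ranking $\sigma$ satisfies (I1) if and only if it respects the blocks. For such a ranking, let $\delta(j):=\sigma(j)-\pi(j)$. The possible values of $\delta(j)$ are $0$ and $1$ if $\pi(j)=0$, which covers all fixed issues. They are $-1$ and $0$ if $\pi(j)=1$. On issue $j$, a voter gains $\delta(j)$ if she sets it to $1$, and $-\delta(j)$ otherwise. Hence $g_\ell=\sum_j\delta(j)$, and $g_{a_0}-g_{a_E}=2\bigl(\sum_{j\in E}\delta(j)-\delta(s)\bigr)$. So (I2) is equivalent to
\begin{equation}\label{eq:system}
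\sum_{j\in E}\delta(j)=\delta(s)\qquad\text{for all }E\in\mathcal E.
\end{equation}

Consider a solution of~\eqref{eq:system} with $\delta(s)=0$. Every fixed issue other than $s$ lies in a set $E\in\mathcal E$ that contains only fixed issues, so $\delta$ vanishes on all fixed issues. By (E2), it vanishes on the free issues too, and $g_\ell=0$.

Now consider a solution with $\delta(s)=1$. The disjoint sets $\{z_x,t_x,t'_x\}$ cover all free issues and contribute $1$ each to $g_\ell$. All other issues contribute at least $0$, and $s$ contributes $1$. So $g_\ell>0$. Thus $\pi$ is improvable if and only if \eqref{eq:system} has a solution with $\delta(s)=1$.

Let $\delta(s)=1$. The equations for (E1) say that $v\mapsto\delta(t_v)$ is a truth assignment and that $\delta(j(\lambda))$ is the value of the literal $\lambda$. The equations for (E2) then say that $\delta(t'_x)=\delta(t_x)$ and $\delta(z_x)=1-2\delta(t_x)$. This value of $\delta(z_x)$ is possible if and only if $\delta(t_x)=\pi(z_x)$.

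It remains to check that the three equations of a clause can be satisfied if and only if the clause is true. If $\lambda_2$ is true, set $\delta(e_2)=\delta(e_3)=0$. The first and third equation can then be met by choosing $\delta(e_1)$ and $\delta(e_4)$. If $\lambda_2$ is false, then exactly one of $\delta(e_2)$ and $\delta(e_3)$ must be $1$. The first choice can be completed if and only if $\lambda_1$ is true, and the second if and only if $\lambda_3$ is true.
\end{proof}

Hence $\hat P$ has a popular ranking if and only if some assignment to $X$ has no satisfying extension.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now show that the lower bounds are tight. All arguments apply to both notions of popularity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hardness statements are Theorems~\ref{thm:even}, \ref{thm:odd}, and~\ref{thm:sigma}.

\textbf{At most three voters.} For $n=1$, the voter's own ranking is popular. For $n\in\{2,3\}$, a sorted ranking lies between any two voters. By Lemma~\ref{lem:pair}, if one voter prefers a challenger, then all other voters have negative gain. So the popular rankings are exactly the sorted ones, and these can be found by topological sorting.

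\textbf{General case.} A ranking that wins against $\pi$ certifies that $\pi$ is not popular. So testing popularity is in $\coNP$, and \PR\ is in $\Sig$.

\textbf{Odd number of voters.} Every pair of candidates has a strict majority. Hence there is at most one sorted ranking, and it can be found in polynomial time. By Lemma~\ref{lem:sorted}, it suffices to test this ranking, so the problem is in $\coNP$.

\textbf{Fixed number of voters.} The outcome of a vote between two rankings depends only on their distance vectors $(K(\cdot,\pi_v))_v$. These vectors lie in $\{0,\dots,\binom{|C|}{2}\}^n$, a set of polynomial size for fixed $n$. For each vector in this set, we ask an $\NP$ oracle whether some ranking realizes it. The queries are nonadaptive. A popular ranking exists if and only if some realized vector is not defeated by another realized vector, which we can check in polynomial time. So the problem is in $\Th$.
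\end{proof}

The same argument shows that for odd $n$, a popular ranking can be found in polynomial time whenever one is guaranteed to exist. By Corollary~\ref{cor:search}, this fails for every even $n\ge4$ unless $\mathsf P=\NP$.

\section{Future directions}\label{sec:open}

From four voters on, the complexity of \PR\ alternates between $\Th$ and $\coNP$ with the parity of the electorate. It reaches $\Sig$ only when the number of voters is unbounded. Our reductions use many candidates and highly structured profiles. It would be interesting to know which of these distinctions survive on restricted domains, such as single-peaked profiles.

Our witnesses and the parity argument in the frame rely on the Kendall distance. The Spearman footrule is a natural alternative, for which minimizing the total distance is an assignment problem. We leave the classification of popular rankings under this distance open.

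\begin{thebibliography}{99}

\bibitem{AIKM07} D.~J. Abraham, R.~W. Irving, T.~Kavitha, K.~Mehlhorn, Popular matchings, SIAM Journal on Computing 37 (2007) 1030--1045.

\bibitem{BTT89} J.~Bartholdi, C.~A. Tovey, M.~A. Trick, Voting schemes for which it can be difficult to tell who won the election, Social Choice and Welfare 6 (1989) 157--165.

\bibitem{BGH13} F.~J. Brandenburg, A.~Glei{\ss}ner, A.~Hofmeier, Comparing and aggregating partial orders with Kendall tau distances, Discrete Mathematics, Algorithms and Applications 5 (2013).

\bibitem{BG25} M.~Bullinger, M.~Gilboa, Settling the complexity of popularity in additively separable and fractional hedonic games, in: Proceedings of IJCAI, 2025.

\bibitem{Con85} M.~de Condorcet, Essai sur l'application de l'analyse \`a la probabilit\'e des d\'ecisions rendues \`a la pluralit\'e des voix, Imprimerie Royale, 1785.

\bibitem{DKNS01} C.~Dwork, R.~Kumar, M.~Naor, D.~Sivakumar, Rank aggregation methods for the Web, in: Proceedings of WWW, 2001, pp. 613--622.

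\bibitem{FH21} Z.~Fitzsimmons, E.~Hemaspaandra, Kemeny consensus complexity, in: Proceedings of IJCAI, 2021. arXiv:2105.08540.

\bibitem{Gar75} P.~G\"ardenfors, Match making: assignments based on bilateral preferences, Behavioral Science 20 (1975) 166--173.

\bibitem{HSV05} E.~Hemaspaandra, H.~Spakowski, J.~Vogel, The complexity of Kemeny elections, Theoretical Computer Science 349 (2005) 382--391.

\bibitem{KMN11} T.~Kavitha, J.~Mestre, M.~Nasre, Popular mixed matchings, Theoretical Computer Science 412 (2011) 2679--2690.

\bibitem{Kem59} J.~G. Kemeny, Mathematics without numbers, Daedalus 88 (1959) 577--591.

\bibitem{KCM23} S.~Kraiczy, \'A.~Cseh, D.~Manlove, On weakly and strongly popular rankings, Discrete Applied Mathematics 340 (2023) 134--152.

\bibitem{Mad26} P.~Madarasi, The complexity of Kemeny aggregation with three rankings, arXiv:2607.28588, 2026.

\bibitem{Pet26} D.~Peters, Kemeny rank aggregation is NP-hard for three voters, arXiv:2607.25540, 2026.

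\bibitem{Sto76} L.~J. Stockmeyer, The polynomial-time hierarchy, Theoretical Computer Science 3 (1976) 1--22.

\bibitem{Wra76} C.~Wrathall, Complete sets and the polynomial-time hierarchy, Theoretical Computer Science 3 (1976) 23--33.

\bibitem{VSW14} A.~van Zuylen, F.~Schalekamp, D.~P. Williamson, Popular ranking, Discrete Applied Mathematics 165 (2014) 312--316.

\end{thebibliography}
\end{document}
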